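\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Al}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lq}{\mathrm{L}_{\mathrm{q}}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\res}{{\restriction}}
\newcommand{\conj}{\mathbin{\&}}

\title[Distributive lattices of subquasivarieties]{The Birkhoff--Maltsev problem for distributive lattices}
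\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first prove that every distributive dually algebraic lattice whose least element is dually compact is the lattice of subquasivarieties of a quasivariety of algebras. These conditions are necessary, so this solves the Birkhoff--Maltsev problem for distributive lattices. We then determine the subquasivariety lattices of primitive quasivarieties, and the distributive lattices that occur as lattices of finitary extensions of a logic.
\end{abstract}

\maketitle

\section{Introduction}

The subquasivarieties of a quasivariety $\KK$ of algebras form a complete lattice $\Lq(\KK)$. When $\KK$ is the algebraic counterpart of an algebraizable logic, this lattice is dual to the lattice of finitary extensions of the logic. The question of which lattices have the form $\Lq(\KK)$ goes back to Birkhoff \cite{Bi46} and Maltsev \cite{Ma68} and is known as the Birkhoff--Maltsev problem; see \cite{AADK04,AHNN22,Go98}. Two conditions are clearly necessary: the lattice must be dually algebraic, and its least element must be dually compact.

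Among distributive lattices, these conditions are known to be sufficient in several cases. Tumanov \cite{Tu83} represented the finite ones. Adaricheva, Hyndman, Nation and Nishida \cite{AHNN22} represented those that are algebraic as well as dually algebraic, and those obtained by adding a new least element to a distributive dually algebraic lattice. A further case can be read off from ring theory. Finitely presented modules over a von Neumann regular ring are projective, so every quasivariety of such modules is a variety and corresponds to a two-sided ideal. Wehrung's theorem on ideal lattices of regular rings \cite{We00} therefore covers the lattices with at most $\aleph_1$ dually compact elements. By \cite{RTW07}, rings cannot cover all those with $\aleph_2$ dually compact elements. To the best of our knowledge, the general case has remained open.

The purpose of this paper is to settle it. We show that the two necessary conditions characterize the distributive lattices of the form $\Lq(\KK)$, with no restriction on cardinality. The quasivariety we construct is primitive, that is, each of its subquasivarieties is defined relative to it by identities. It is also the algebraic counterpart of an algebraizable logic.

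We start from the way in which Esteban and Jansana \cite{EsJa20}, building on \cite{BeJa11}, analyze filter-distributive logics. They replace a distributive lattice of filters by the semilattice of its finitely generated members, exploit the fact that irreducible filters are prime, and take the dual of a homomorphism to be a relation rather than a function. We run this analysis in the opposite direction. Given a distributive semilattice, we attach a quasivariety to each irreducible filter, and to an arbitrary filter the join of the quasivarieties attached to the irreducible filters above it. If the semilattice is finite, primeness then gives every quasi-identity a value in it. For an infinite semilattice we do this on finite pieces, and the relations dual to the inclusions prescribe how the pieces must fit together. Only the finite case of the duality is needed, so no topology will appear.

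The difficulty is that an irreducible filter of a piece restricts, on a smaller piece, to an intersection of several irreducible filters, and there may be no coherent way of choosing one of them on all the smaller pieces at once. We avoid making any choice by proving that the quasivarieties involved are closed under a kind of disjoint sum. Some other ingredients come from the theory of congruence lattices. The use of diagrams of finite distributive subsemilattices is due to Pudl\'ak \cite{Pu85}, and an induction along a lattice of finite stages appears in \cite{We08}. Adding operations in order to force a consequence is a device of Gr\"atzer and Schmidt \cite{GrSc63}. Our values are analogous to J\'onsson's semilattice-valued distances, as used in \cite{RTW07}.

The material is arranged as follows. Section 2 collects the facts we need about distributive meet-semilattices and quasivarieties. In Section 3 we construct the quasivariety associated with a distributive meet-semilattice and compute its subquasivarieties. Section 4 contains the resulting characterizations for quasivarieties and for logics, and indicates what is left open.

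\section{Preliminaries}

\subsection{Notation}
A \emph{signature} is a set of finitary operation symbols. Algebras are non-empty, and $A$ denotes the universe of $\Al$. An algebra is \emph{trivial} if it has one element. Finite tuples are written $\bar x$, $\bar a$, and so on.

\subsection{Distributive meet-semilattices}
All our semilattices $\MM=\langle M,\wedge,0,1\rangle$ are meet-semilattices with least element $0$ and greatest element $1$, and subsemilattices contain $0$ and $1$. A \emph{filter} is an up-set that contains $1$ and is closed under $\wedge$. It is \emph{proper} if it does not contain $0$. The filters form a lattice $\Fi(\MM)$, and $\MM$ is \emph{distributive} if this lattice is distributive. A proper filter is \emph{irreducible} if it is not the intersection of two strictly larger filters. We write $\Irr(\MM)$ for the set of irreducible filters.

Every distributive algebraic lattice with compact top is isomorphic to $\Fi(\MM)$ for a distributive semilattice $\MM$, namely the set of its compact elements with the order reversed. We shall use the following theorem of Ershov \cite{Er77} and Pudl\'ak \cite[Fact 4]{Pu85}, stated here in order-dual form.

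\begin{thm}\label{thm:EP}
Every finite subset of a distributive semilattice is contained in a finite distributive subsemilattice.
\end{thm}

Let $\NN$ be a finite distributive semilattice. For $F\in\Fi(\NN)$ put
\[
V_{\NN}(F):=\{P\in\Irr(\NN): F\subseteq P\}.
\]
Then $F=\bigcap V_{\NN}(F)$, where the empty intersection is $N$. Since meet-irreducible elements of a distributive lattice are meet-prime, we also have
\begin{equation}\label{eq:prime}
V_{\NN}(F\cap G)=V_{\NN}(F)\cup V_{\NN}(G).
\end{equation}
If $\NN'$ is a distributive subsemilattice of $\NN$, the dual of the inclusion, in the sense of \cite{BeJa11,EsJa20}, is the relation $R\subseteq\Irr(\NN)\times\Irr(\NN')$ given by
\[
(P,Q)\in R \quad\text{iff}\quad P\cap N'\subseteq Q.
\]
Thus $R(P)=V_{\NN'}(P\cap N')$.

\begin{lemma}\label{lem:relation}
For every $F\in\Fi(\NN)$, $V_{\NN'}(F\cap N')=\bigcup\{R(P):P\in V_{\NN}(F)\}$.
\end{lemma}
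\begin{proof}
Both sides are empty if $F=N$. Otherwise $F\cap N'$ is the intersection of the finitely many filters $P\cap N'$ with $P\in V_{\NN}(F)$, and we apply \eqref{eq:prime} in $\NN'$.
\end{proof}

\subsection{Quasivarieties}
A \emph{quasi-identity} is a formula $\alpha$ of the form
\[
\varphi(x_1,\dots,x_k)\to\psi(x_1,\dots,x_k),
\]
where $\varphi$ is a finite, possibly empty, conjunction of equations and $\psi$ is an equation. We assume $k\geq1$ and regard the list of variables as part of $\alpha$. A \emph{quasivariety} is a class of algebras axiomatized by quasi-identities. The following facts are standard (see \cite{Go98}).

\begin{itemize}
\item[(Q1)] Let $\QQ_1,\dots,\QQ_n$, with $n\geq0$, be quasivarieties of the same signature. An algebra belongs to their join if and only if any two of its distinct elements are separated by a homomorphism into a member of some $\QQ_i$. A quasi-identity holds in the join if and only if it holds in every $\QQ_i$.

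\item[(Q2)] Every algebra $\Al$ of the signature of a quasivariety $\QQ$ has a least congruence $\theta$ with $\Al/\theta\in\QQ$. We call $\Al/\theta$ the \emph{reflection} of $\Al$ in $\QQ$. Every homomorphism from $\Al$ into a member of $\QQ$ factors through it.

\item[(Q3)] For a quasi-identity $\alpha$ as above, let $\QQ\langle\alpha\rangle$ be the algebra presented in $\QQ$ by the generators $x_1,\dots,x_k$ and the relations $\varphi$. Its generators satisfy $\varphi$, and they satisfy $\psi$ if and only if $\alpha$ holds in $\QQ$. If $\QQ'$ is a subquasivariety of $\QQ$, then the reflection of $\QQ\langle\alpha\rangle$ in $\QQ'$ is $\QQ'\langle\alpha\rangle$, with generators sent to generators.
\end{itemize}

\begin{prop}\label{prop:necessary}
For every quasivariety $\KK$, the lattice $\Lq(\KK)$ is dually algebraic and its least element is dually compact. Its dually compact elements are the subquasivarieties that are finitely axiomatizable relative to $\KK$.
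\end{prop}
\begin{proof}
The dual of $\Lq(\KK)$ is the lattice of the sets of quasi-identities that are closed under consequence relative to $\KK$. This closure operator is finitary by the compactness theorem. The largest closed set is generated by $x\approx y$.
\end{proof}

\section{A representation theorem}

Throughout this section we fix a distributive semilattice $\MM$. We shall construct a quasivariety $\KK$ such that $\Lq(\KK)$ is dually isomorphic to $\Fi(\MM)$.

\subsection{The signature}
We begin with a binary symbol $\leftrightarrow$, a unary symbol $t$, and the two axioms
\begin{equation}\label{eq:base}
t(x\leftrightarrow x)\approx x\leftrightarrow x,
\qquad
\big(t(x\leftrightarrow y)\approx x\leftrightarrow y\big)\to x\approx y.
\end{equation}
They are included only for the application to logics. Let $\two$ be the algebra on $\{\bot,\top\}$ in which $t$ is constantly $\top$, and $a\leftrightarrow b=\top$ exactly when $a=b$. It satisfies \eqref{eq:base}.

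Every other symbol is \emph{owned} by exactly one \emph{label}. For a set $X$ of labels, $\Sigma_X$ consists of $\leftrightarrow$, $t$, and the symbols owned by the members of $X$. We define sets of labels $\Lambda_n$ by recursion.

\begin{itemize}
\item $\Lambda_0:=M$. Each $d\in M$ owns two unary symbols $f_d$ and $g_d$.
\item $\Lambda_{n+1}$ consists of the members of $\Lambda_n$ and of all the sequences
\[
\lambda=\langle\alpha_1,\dots,\alpha_m;\beta\rangle,\qquad m\geq1,
\]
of quasi-identities in the signature $\Sigma_{\Lambda_n}$. We call these sequences \emph{rules} and regard them as distinct from the elements of $M$. If $\beta$ has $k$ variables and $\alpha_l$ has $k_l$ variables, then $\lambda$ owns $k$-ary symbols $h^\lambda_{l,j}$ for $1\leq l\leq m$ and $1\leq j\leq k_l$.
\end{itemize}

Put $\Lambda:=\bigcup_n\Lambda_n$ and $\Sigma:=\Sigma_\Lambda$. All symbols have positive arity, and $|\Sigma|=\max(|M|,\aleph_0)$.

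Whenever a rule $\lambda$ is under discussion, we write $\alpha_l$ as $\varphi_l\to\psi_l$ and $\beta$ as $\varphi(\bar x)\to\psi(\bar x)$, and we let $\bar h_l(\bar x)$ be the tuple $\langle h^\lambda_{l,1}(\bar x),\dots,h^\lambda_{l,k_l}(\bar x)\rangle$. We associate with $\lambda$ the finite set of identities
\begin{equation}\tag{$\mathrm{U}_\lambda$}
\varphi_1(\bar h_1(\bar x)),\ \dots,\ \varphi_m(\bar h_m(\bar x))
\end{equation}
and the quasi-identity
\begin{equation}\tag{$\mathrm{C}_\lambda$}
\varphi(\bar x)\conj\psi_1(\bar h_1(\bar x))\conj\cdots\conj\psi_m(\bar h_m(\bar x))\to\psi(\bar x).
\end{equation}

\begin{lemma}\label{lem:rule}
An algebra that satisfies $(\mathrm{U}_\lambda)$, $(\mathrm{C}_\lambda)$ and $\alpha_1,\dots,\alpha_m$ also satisfies $\beta$.
\end{lemma}
\begin{proof}
By $(\mathrm{U}_\lambda)$ and $\alpha_l$, the equation $\psi_l(\bar h_l(\bar x))$ holds identically for each $l$. Hence $(\mathrm{C}_\lambda)$ reduces to $\beta$.
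\end{proof}

A \emph{stage} is a finite set $p\subseteq\Lambda$ such that, for every rule $\lambda\in p$, all the symbols that occur in $\alpha_1,\dots,\alpha_m,\beta$ belong to $\Sigma_p$. The empty set is a stage, and the union and the intersection of two stages are stages. By induction on $n$, every label in $\Lambda_n$ belongs to a stage included in $\Lambda_n$. Hence any finitely many quasi-identities of $\Sigma$ are written in $\Sigma_p$ for some stage $p$, and there is a least such stage.

For a rule $\lambda$, let $b(\lambda)$ be the least stage in whose signature $\alpha_1,\dots,\alpha_m,\beta$ are written. If $\lambda\in\Lambda_{n+1}\setminus\Lambda_n$, then $b(\lambda)\subseteq\Lambda_n$, so $\lambda\notin b(\lambda)$. Therefore
\begin{equation}\label{eq:below}
b(\lambda)\subsetneq p\quad\text{for every stage $p$ with }\lambda\in p.
\end{equation}
For stages $q\subseteq p$ and a $\Sigma_p$-algebra $\Al$, we denote the $\Sigma_q$-reduct of $\Al$ by $\Al\res q$.

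Using Theorem \ref{thm:EP} and recursion on $|p|$, we choose for every stage $p$ a finite distributive subsemilattice $\MM_p$ of $\MM$ that includes $p\cap M$ and includes $M_q$ for every stage $q\subsetneq p$. We abbreviate $V_{\MM_p}$ by $V_p$.

\subsection{The quasivarieties attached to a stage}
For every stage $p$ and every $F\in\Fi(\MM_p)$ we define a quasivariety $\KK_p(F)$ of signature $\Sigma_p$. If $F$ is a filter of a larger subsemilattice of $\MM$, then $\KK_p(F)$ stands for $\KK_p(F\cap M_p)$. Note that $F\cap M_p$ is proper exactly when $F$ is.

The definition is by recursion on $|p|$. Suppose that it has been given for all the stages $q\subsetneq p$. A rule $\lambda\in p$ is \emph{sound} if, for every $F\in\Fi(\MM_{b(\lambda)})$, the quasi-identity $\beta$ holds in $\KK_{b(\lambda)}(F)$ whenever all of $\alpha_1,\dots,\alpha_m$ do. This makes sense by \eqref{eq:below}, and it does not depend on $p$.

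\begin{defn}\label{defn:local}
For $P\in\Irr(\MM_p)$, let $\WW_p(P)$ be the quasivariety of the $\Sigma_p$-algebras $\Al$ such that:
\begin{itemize}
\item[(W1)] $\Al$ satisfies \eqref{eq:base},
\item[(W2)] $\Al\res q\in\KK_q(P)$ for every stage $q\subsetneq p$,
\item[(W3)] $\Al$ satisfies $f_d(x)\approx g_d(x)$ for every $d\in p\cap P$,
\item[(W4)] $\Al$ satisfies $(\mathrm{U}_\lambda)$ for every rule $\lambda\in p$,
\item[(W5)] $\Al$ satisfies $(\mathrm{C}_\lambda)$ for every sound rule $\lambda\in p$.
\end{itemize}
For $F\in\Fi(\MM_p)$, let $\KK_p(F)$ be the join of the quasivarieties $\WW_p(P)$ with $P\in V_p(F)$.
\end{defn}

In particular, $\KK_p(M_p)$ is the class of trivial algebras. For every proper filter $F$, the class $\KK_\emptyset(F)$ is axiomatized by \eqref{eq:base}, and so it contains $\two$.

\begin{lemma}\label{lem:local}
Let $q\subseteq p$ be stages and let $F,G\in\Fi(\MM_p)$.
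\begin{enumerate}
\item $\KK_p(F\cap G)=\KK_p(F)\vee\KK_p(G)$. In particular, $F\subseteq G$ implies $\KK_p(G)\subseteq\KK_p(F)$.
\item Every $\Al\in\KK_p(F)$ satisfies \textup{(W1)}, \textup{(W4)}, \textup{(W5)}, and $f_d(x)\approx g_d(x)$ for all $d\in p\cap F$. Moreover, $\Al\res q\in\KK_q(F)$.
\item $\KK_q(F)$ is the join of the quasivarieties $\KK_q(P)$ with $P\in V_p(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{eq:prime}.

(2) All the listed conditions are expressed by quasi-identities, so it is enough to check them in $\WW_p(P)$ for $P\in V_p(F)$. There they hold by definition, once we note that $\KK_q(P)\subseteq\KK_q(F)$ by (1).

(3) Let $R$ be the relation dual to the inclusion of $\MM_q$ in $\MM_p$. For $P\in V_p(F)$, the quasivariety $\KK_q(P)$ is the join of the $\WW_q(Q)$ with $Q\in R(P)$. The claim now follows from Lemma \ref{lem:relation}.
\end{proof}

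\subsection{Sums}
We have to show that passing from a stage $q$ to a larger stage does not make new $\Sigma_q$-quasi-identities valid. For this purpose we put algebras of different stages side by side, and give each operation a constant value wherever it is still undefined.

\begin{defn}\label{defn:system}
Let $p$ be a stage and $F$ a proper filter of $\MM_p$. An \emph{$F$-system over $p$} consists of a finite family $(\Al_i)_{i\in I}$ of algebras with pairwise disjoint universes, called \emph{summands}, a stage $p_i\subseteq p$ for each $i\in I$, and a \emph{default value} $h^*\in\bigcup_{i}A_i$ for each $h\in\Sigma_p$, such that:
\begin{itemize}
\item[(S1)] $\Al_i\in\KK_{p_i}(F)$ for every $i\in I$,
\item[(S2)] there is $i\in I$ such that $p_i=\emptyset$, $\Al_i$ is a copy of $\two$, and the default value of $\leftrightarrow$ is the element $\bot$ of $\Al_i$,
\item[(S3)] $f_d^*=g_d^*$ for every $d\in p\cap M$,
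\item[(S4)] for every rule $\lambda=\langle\alpha_1,\dots,\alpha_m;\beta\rangle\in p$ and every $l\in\{1,\dots,m\}$, there is $i\in I$ such that $p_i=b(\lambda)$, $\Al_i$ is a copy of $\KK_{b(\lambda)}(F)\langle\alpha_l\rangle$, and its tuple of generators is
\[
\bar h_l^{\,*}:=\langle (h^\lambda_{l,1})^*,\dots,(h^\lambda_{l,k_l})^*\rangle.
\]
\end{itemize}
The \emph{sum} of the system is the $\Sigma_p$-algebra $\BB$ with universe $\bigcup_iA_i$ and operations
\[
h^{\BB}(\bar a):=
\begin{cases}
h^{\Al_i}(\bar a)&\text{if all the entries of $\bar a$ lie in $A_i$ and $h\in\Sigma_{p_i}$,}\\
h^*&\text{if there is no such $i$.}
\end{cases}
\]
\end{defn}

The operations are well defined because they have positive arity and the summands are disjoint. Each $\Al_i$ is a subalgebra of $\BB\res p_i$. The next lemma shows that sums are compatible with reducts and with reflections.

\begin{lemma}\label{lem:stable}
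Let $\BB$ be the sum of an $F$-system over $p$, with the notation above.
\begin{enumerate}
\item For every stage $q\subseteq p$, the reduct $\BB\res q$ is the sum of an $(F\cap M_q)$-system over $q$.
\item Let $P\in V_p(F)$, and let $\Al_i^P$ be pairwise disjoint copies of the reflections of the $\Al_i$ in $\KK_{p_i}(P)$. Let $\eta_P$ be the union of the canonical maps $A_i\to A_i^P$. Then the algebras $\Al_i^P$, the stages $p_i$ and the default values $\eta_P(h^*)$ form a $P$-system over $p$, and $\eta_P$ is a homomorphism from $\BB$ to its sum $\BB^P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the summands $\Al_i\res(p_i\cap q)$, the stages $p_i\cap q$, and the old default values of the symbols in $\Sigma_q$. Condition (S1) holds by Lemma \ref{lem:local}(2), and (S3) is inherited. The summand required by (S2) is unchanged. So are those required by (S4) for a rule $\lambda\in q$, because $b(\lambda)\subseteq q$. Finally, a symbol of $\Sigma_q$ belongs to $\Sigma_{p_i}$ if and only if it belongs to $\Sigma_{p_i\cap q}$. Hence the sum of the new system is $\BB\res q$.

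(2) Conditions (S1) and (S3) are clear. Condition (S2) holds because $\two\in\KK_\emptyset(P)$, so that $\two$ is its own reflection. Condition (S4) follows from (Q3) and the inclusion $\KK_{b(\lambda)}(P)\subseteq\KK_{b(\lambda)}(F)$.

A tuple $\bar a$ lies in $A_i$ if and only if $\eta_P(\bar a)$ lies in $A_i^P$. So $h^{\BB}(\bar a)$ and $h^{\BB^P}(\eta_P(\bar a))$ are given by the same clause of Definition \ref{defn:system}, and in both cases the second is the image of the first.
\end{proof}

\begin{prop}\label{prop:sum}
The sum of every $F$-system over $p$ belongs to $\KK_p(F)$.
\end{prop}
\begin{proof}
We argue by induction on $|p|$, for all proper filters simultaneously. Let $\BB$ be the sum.

Assume first that $F=P$ is irreducible. We show that $\BB\in\WW_p(P)$.

(W1) The first axiom of \eqref{eq:base} has only one variable, and it holds in every summand. The second holds for $a,b$ in the same summand, by Lemma \ref{lem:local}(2). If $a$ and $b$ lie in different summands, then $a\leftrightarrow b=\bot$ and $t(a\leftrightarrow b)=\top$ by (S2), so its premise fails.

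(W2) This follows from Lemma \ref{lem:stable}(1) and the induction hypothesis.

(W3) Let $d\in p\cap P$ and $a\in A_i$. If $d\in p_i$, then $f_d(a)=g_d(a)$ by (S1) and Lemma \ref{lem:local}(2). If $d\notin p_i$, the same equality follows from (S3).

(W4) and (W5) Let $\lambda=\langle\alpha_1,\dots,\alpha_m;\beta\rangle\in p$, and let $\bar a$ be an assignment in $B$ to the variables of $\beta$. Suppose that $\bar a$ lies in a summand $\Al_i$ with $\lambda\in p_i$. Then $(\mathrm{U}_\lambda)$ and $(\mathrm{C}_\lambda)$ are written in $\Sigma_{p_i}$, and $\Al_i$ is a subalgebra of $\BB\res p_i$. By Lemma \ref{lem:local}(2), $(\mathrm{U}_\lambda)$ holds at $\bar a$, and so does $(\mathrm{C}_\lambda)$ if $\lambda$ is sound.

Suppose now that there is no such summand. Then $\bar h_l(\bar a)=\bar h_l^{\,*}$ for every $l$. By (S4), this is the tuple of generators of a subalgebra of $\BB\res b(\lambda)$ that is a copy of $\KK_{b(\lambda)}(P)\langle\alpha_l\rangle$. It therefore satisfies $\varphi_l$, and $(\mathrm{U}_\lambda)$ holds at $\bar a$.

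Assume in addition that $\lambda$ is sound and that the premises of $(\mathrm{C}_\lambda)$ hold at $\bar a$. Then $\bar h_l^{\,*}$ satisfies $\psi_l$ for every $l$. By (Q3), all the $\alpha_l$ hold in $\KK_{b(\lambda)}(P)$, and by soundness so does $\beta$. But $\BB\res b(\lambda)\in\KK_{b(\lambda)}(P)$ by \eqref{eq:below} and (W2), which has already been verified. Hence $\beta$ holds in $\BB$. Since $\bar a$ satisfies $\varphi$, it satisfies $\psi$, as required.

Now let $F$ be any proper filter of $\MM_p$, so that $V_p(F)\neq\emptyset$. For each $P\in V_p(F)$, Lemma \ref{lem:stable}(2) gives a homomorphism $\eta_P\colon\BB\to\BB^P$, and $\BB^P\in\WW_p(P)$ by the case just treated. By (Q1), it remains to see that these homomorphisms separate the elements of $B$.

Elements of different summands are separated by every $\eta_P$. Let $a\neq b$ belong to the same summand $\Al_i$. By (S1), Lemma \ref{lem:local}(3) and (Q1), there are $P\in V_p(F)$ and a homomorphism from $\Al_i$ into a member of $\KK_{p_i}(P)$ that separates $a$ and $b$. It factors through $\Al_i^P$ by (Q2). Thus $\eta_P(a)\neq\eta_P(b)$.
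\end{proof}

\begin{cor}\label{cor:conservative}
Let $q\subseteq p$ be stages and $F\in\Fi(\MM_p)$. A quasi-identity of $\Sigma_q$ holds in $\KK_q(F)$ if and only if it holds in $\KK_p(F)$.
\end{cor}
\begin{proof}
The implication from left to right follows from Lemma \ref{lem:local}(2). For the converse we may assume that $F$ is proper, since otherwise both classes consist of trivial algebras.

Let $\Al\in\KK_q(F)$. Take as summands $\Al$, with stage $q$, a copy of $\two$, and a copy of $\KK_{b(\lambda)}(F)\langle\alpha_l\rangle$ for each rule $\lambda\in p$ and each index $l$ of $\lambda$. Choose the default values prescribed by (S2) and (S4), and give all the remaining symbols the default value $\bot$. This is an $F$-system over $p$. Its sum $\BB$ belongs to $\KK_p(F)$ by Proposition \ref{prop:sum}, and $\Al$ is a subalgebra of $\BB\res q$. Hence $\Al$ satisfies every $\Sigma_q$-quasi-identity valid in $\KK_p(F)$.
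\end{proof}

\subsection{The value of a quasi-identity}

\begin{prop}\label{prop:value}
For every quasi-identity $\alpha$ of $\Sigma$ there is a unique element $\val{\alpha}\in M$ with the following property. If $p$ is a stage and $\alpha$ is written in $\Sigma_p$, then $\val{\alpha}\in M_p$, and for all $F\in\Fi(\MM_p)$,
\[
\alpha\text{ holds in }\KK_p(F)\quad\text{iff}\quad\val{\alpha}\in F.
\]
\end{prop}
\begin{proof}
Fix such a stage $p$ and consider the set of the filters $F$ of $\MM_p$ such that $\alpha$ holds in $\KK_p(F)$. It contains $M_p$. By Lemma \ref{lem:local}(1) and (Q1), it is upward closed and closed under binary intersections. Since $\MM_p$ is finite, this set has a least member, which is the principal filter of some $a_p\in M_p$. So $\alpha$ holds in $\KK_p(F)$ exactly when $a_p\in F$, and this determines $a_p$.

Let $q$ be the least stage such that $\alpha$ is written in $\Sigma_q$. Then $q\subseteq p$. By Corollary \ref{cor:conservative}, the elements $a_q$ and $a_p$ belong to the same filters of $\MM_p$, and so they are equal. We put $\val{\alpha}:=a_q$.
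\end{proof}

We call $\val{\alpha}$ the \emph{value} of $\alpha$.

\begin{lemma}\label{lem:values}
The following hold.
\begin{enumerate}
\item $\val{f_d(x)\approx g_d(x)}=d$ for every $d\in M$.
\item The axioms \eqref{eq:base}, the identities $(\mathrm{U}_\lambda)$ for every rule $\lambda$, and the quasi-identity $(\mathrm{C}_\lambda)$ for every sound rule $\lambda$ have value $1$.
\item A rule $\langle\alpha_1,\dots,\alpha_m;\beta\rangle$ is sound if $\val{\alpha_1}\wedge\dots\wedge\val{\alpha_m}\leq\val{\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p$ be the stage $\{d\}$ and let $F\in\Fi(\MM_p)$. If $d\in F$, the identity holds in $\KK_p(F)$ by Lemma \ref{lem:local}(2). If $d\notin F$, choose $P\in V_p(F)$ with $d\notin P$. Expand $\two$ by letting $f_d$ be constantly $\bot$ and $g_d$ constantly $\top$. The only stage properly included in $p$ is $\emptyset$, so this algebra belongs to $\WW_p(P)\subseteq\KK_p(F)$. It refutes the identity.

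(2) By Lemma \ref{lem:local}(2), each of these formulas holds in $\KK_p(\{1\})$ for a suitable stage $p$.

(3) Call the rule $\lambda$. All the values involved belong to $M_{b(\lambda)}$, and a filter of $\MM_{b(\lambda)}$ that contains every $\val{\alpha_l}$ contains $\val{\beta}$. Now apply Proposition \ref{prop:value}.
\end{proof}

\subsection{The dual isomorphism}
For $F\in\Fi(\MM)$, let $\KK(F)$ be the quasivariety of $\Sigma$-algebras axiomatized by all the quasi-identities whose value belongs to $F$. We put $\KK:=\KK(\{1\})$.

\begin{lemma}\label{lem:soundness}
A quasi-identity $\beta$ holds in $\KK(F)$ if and only if $\val{\beta}\in F$.
\end{lemma}
\begin{proof}
One direction is the definition. Suppose that $\beta$ holds in $\KK(F)$. By the compactness theorem, $\beta$ is a logical consequence of finitely many quasi-identities $\alpha_1,\dots,\alpha_m$ with values in $F$. Let $p$ be a stage in whose signature $\beta$ and all the $\alpha_l$ are written. By Proposition \ref{prop:value}, every member of $\KK_p(F)$ satisfies the $\alpha_l$, and hence satisfies $\beta$. The same proposition gives $\val{\beta}\in F$.
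\end{proof}

\begin{lemma}\label{lem:completeness}
Let $m\geq0$ and suppose that $\val{\alpha_1}\wedge\dots\wedge\val{\alpha_m}\leq\val{\beta}$. Then every member of $\KK$ that satisfies $\alpha_1,\dots,\alpha_m$ satisfies $\beta$.
\end{lemma}
\begin{proof}
If $m=0$, then $\val{\beta}=1$, and $\beta$ is an axiom of $\KK$. If $m\geq1$, then $\lambda=\langle\alpha_1,\dots,\alpha_m;\beta\rangle$ is a rule, because its finitely many symbols lie in some $\Sigma_{\Lambda_n}$. By Lemma \ref{lem:values}, $\lambda$ is sound and $\KK$ satisfies $(\mathrm{U}_\lambda)$ and $(\mathrm{C}_\lambda)$. The claim follows from Lemma \ref{lem:rule}.
\end{proof}

\begin{thm}\label{thm:representation}
The map $F\mapsto\KK(F)$ is a dual isomorphism from $\Fi(\MM)$ onto $\Lq(\KK)$. Moreover, $\KK(F)$ is axiomatized relative to $\KK$ by the identities $f_d(x)\approx g_d(x)$ with $d\in F$.
\end{thm}
\begin{proof}
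Clearly $G\subseteq F$ implies $\KK(F)\subseteq\KK(G)\subseteq\KK$. Conversely, suppose that $\KK(F)\subseteq\KK(G)$ and let $d\in G$. By Lemma \ref{lem:values}(1), the identity $f_d(x)\approx g_d(x)$ holds in $\KK(G)$, and hence in $\KK(F)$. By Lemma \ref{lem:soundness}, $d\in F$. So the map is a dual order embedding.

Let $\QQ$ be the subquasivariety axiomatized relative to $\KK$ by a set $\Gamma$ of quasi-identities, and let $F$ be the filter generated by their values. Then $\KK(F)\subseteq\QQ$. If $\val{\beta}\in F$, there are $\alpha_1,\dots,\alpha_m\in\Gamma$ with $\val{\alpha_1}\wedge\dots\wedge\val{\alpha_m}\leq\val{\beta}$, and so $\beta$ holds in $\QQ$ by Lemma \ref{lem:completeness}. Therefore $\QQ=\KK(F)$, and the map is onto.

The last assertion is the case $\Gamma=\{f_d(x)\approx g_d(x):d\in F\}$ of the preceding paragraph.
\end{proof}

\section{Lattices of subquasivarieties and of extensions of logics}

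We now translate Theorem \ref{thm:representation} into characterizations of three classes of lattices.

\subsection{Distributive subquasivariety lattices}

\begin{thm}\label{thm:main}
A distributive lattice $D$ is isomorphic to $\Lq(\KK)$ for some quasivariety $\KK$ of algebras if and only if $D$ is dually algebraic and its least element is dually compact. If $\kappa$ is an infinite cardinal and such a lattice has at most $\kappa$ dually compact elements, then $\KK$ can be chosen primitive and with at most $\kappa$ operation symbols.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop:necessary}. Conversely, the dually compact elements of $D$ form a distributive semilattice $\MM$, and $D$ is dually isomorphic to $\Fi(\MM)$. Theorem \ref{thm:representation} gives a primitive quasivariety $\KK$ with $\Lq(\KK)\cong D$, whose signature has cardinality $\max(|M|,\aleph_0)$.
\end{proof}

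The bound on the signature cannot be lowered when $D$ has uncountably many dually compact elements. Indeed, by Proposition \ref{prop:necessary}, a quasivariety with at most $\kappa$ operation symbols has at most $\kappa$ dually compact subquasivarieties, for every infinite $\kappa$.

\subsection{Primitive quasivarieties}
Gorbunov showed that the subquasivariety lattice of a primitive quasivariety is distributive (see \cite{Go98}). It turns out that primitivity imposes no other restriction.

\begin{cor}
A lattice is isomorphic to $\Lq(\KK)$ for some primitive quasivariety $\KK$ of algebras if and only if it is distributive and dually algebraic, and its least element is dually compact.
\end{cor}
\begin{proof}
In view of Theorem \ref{thm:main} and Proposition \ref{prop:necessary}, we only need Gorbunov's result, whose proof we recall. Let $\KK$ be primitive, let $\QQ,\QQ_1,\QQ_2\in\Lq(\KK)$, and let $\Al\in\QQ\cap(\QQ_1\vee\QQ_2)$. By (Q1) and (Q2), $\Al$ embeds in the product of its reflections $\Al_1\in\QQ_1$ and $\Al_2\in\QQ_2$. These belong to $\KK$ and satisfy all the identities of $\QQ$. As $\KK$ is primitive, they belong to $\QQ$. Hence $\Al\in(\QQ\cap\QQ_1)\vee(\QQ\cap\QQ_2)$.
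\end{proof}

\subsection{Extensions of a logic}
By a \emph{finitary logic} we mean a finitary substitution-invariant consequence relation on the formulas of a propositional language with countably many variables.

We use two standard facts from the theory of algebraizable logics \cite{BlPi89}, \cite[Chapter 3]{Fo16}. Suppose that there are a finite set of equations $\tau(x)$ and a finite set of formulas $\Delta(x,y)$ such that $x\approx y$ and $\tau(\Delta(x,y))$ are equivalent in a quasivariety $\KK$. First, $\KK$ is then the equivalent algebraic semantics of a finitary algebraizable logic. Second, the lattice of finitary extensions of this logic is dually isomorphic to $\Lq(\KK)$, and the axiomatic extensions correspond to the subquasivarieties defined relative to $\KK$ by identities.

\begin{cor}
For a distributive lattice $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is algebraic and its greatest element is compact.
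\item $L$ is isomorphic to the lattice of finitary extensions of a finitary logic.
\item $L$ is isomorphic to the lattice of finitary extensions of a finitary algebraizable logic all of whose finitary extensions are axiomatic.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (3) implies (2). The finitary extensions of a finitary logic correspond to the sets of finite inference rules that are closed under derivability over it. This closure operator is finitary, and the largest closed set is generated by the axiom $x$. Hence (2) implies (1).

Assume (1). Write $L\cong\Fi(\MM)$ and let $\KK$ be the quasivariety of Theorem \ref{thm:representation}. By Lemma \ref{lem:values}(2), $\KK$ satisfies \eqref{eq:base}. So the facts just recalled apply with $\tau(x)=\{t(x)\approx x\}$ and $\Delta(x,y)=\{x\leftrightarrow y\}$, and (3) follows.
\end{proof}

\subsection{Scope of the results}

\begin{rem}
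By \cite{AdNa12}, the dual of $\Lq(\KK)$ is the congruence lattice of a join-semilattice with operators. The semilattice is that of the finitely generated relative congruences of the free algebra on countably many generators. On the other hand, Wehrung \cite{We07} found a distributive algebraic lattice with compact top that is not the congruence lattice of any algebra carrying a congruence-compatible join-semilattice structure with a largest element.

This does not conflict with Theorem \ref{thm:main}. When $\MM$ is non-trivial, the semilattice associated with our $\KK$ has no largest element, because no finite conjunction $\varphi$ of equations forces an algebra to be trivial. To see this, let $\varphi$ be written in $\Sigma_p$, and take a $\{1\}$-system over $p$ with a trivial $\Sigma_p$-algebra among its summands. Its sum is a non-trivial member of $\KK_p(\{1\})$ in which $\varphi$ has a solution. So, for new variables $y$ and $z$, the quasi-identity $\varphi\to y\approx z$ fails in $\KK$ by Lemma \ref{lem:soundness}.
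\end{rem}

Theorem \ref{thm:main} concerns quasivarieties of algebras. Its characterization remains correct if finitely many relation symbols are allowed, since the least subquasivariety is then still finitely axiomatizable. We have not treated signatures with infinitely many relation symbols, where this may fail.

Two natural refinements are not decided by our construction. We do not know whether a finite signature suffices whenever $D$ has countably many dually compact elements. Nor do we know whether every lattice of Theorem \ref{thm:main} is the lattice of subvarieties of a variety, since the axioms $(\mathrm{C}_\lambda)$ are proper quasi-identities.

\begin{thebibliography}{99}

\bibitem{AADK04}
M.~E. Adams, K.~V. Adaricheva, W.~Dziobiak, and A.~V. Kravchenko.
\newblock Open questions related to the problem of Birkhoff and Maltsev.
\newblock {\em Studia Logica}, 78 (2004) 357--378.

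\bibitem{AHNN22}
K.~Adaricheva, J.~Hyndman, J.~B. Nation, and J.~N. Nishida.
\newblock {\em A Primer of Subquasivariety Lattices}.
\newblock (Springer, 2022)

\bibitem{AdNa12}
K.~Adaricheva and J.~B. Nation.
\newblock Lattices of quasi-equational theories as congruence lattices of semilattices with operators: Part I.
\newblock {\em International Journal of Algebra and Computation}, 22 (2012) 1250065.

\bibitem{BeJa11}
G.~Bezhanishvili and R.~Jansana.
\newblock Priestley style duality for distributive meet-semilattices.
\newblock {\em Studia Logica}, 98 (2011) 83--122.

\bibitem{Bi46}
G.~Birkhoff.
\newblock Universal algebra.
\newblock In {\em Proceedings of the First Canadian Mathematical Congress (Montreal, 1945)}, 310--326.
\newblock (University of Toronto Press, 1946)

\bibitem{BlPi89}
W.~J. Blok and D.~Pigozzi.
\newblock Algebraizable logics.
\newblock {\em Memoirs of the American Mathematical Society}, 396 (1989).

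\bibitem{Er77}
Yu.~L. Ershov.
\newblock {\em Theory of Numerations} (in Russian).
\newblock (Nauka, Moscow, 1977)

\bibitem{EsJa20}
M.~Esteban and R.~Jansana.
\newblock Priestley-style duality for filter-distributive congruential logics.
\newblock arXiv preprint (March 2020).

\bibitem{Fo16}
J.~M. Font.
\newblock {\em Abstract Algebraic Logic: An Introductory Textbook}.
\newblock (College Publications, 2016)

\bibitem{Go98}
V.~A. Gorbunov.
\newblock {\em Algebraic Theory of Quasivarieties}.
\newblock (Consultants Bureau, New York, 1998)

\bibitem{GrSc63}
G.~Gr\"atzer and E.~T. Schmidt.
\newblock Characterizations of congruence lattices of abstract algebras.
\newblock {\em Acta Scientiarum Mathematicarum (Szeged)}, 24 (1963) 34--59.

\bibitem{Ma68}
A.~I. Maltsev.
\newblock Some borderline problems of algebra and logic (in Russian).
\newblock In {\em Proceedings of the International Congress of Mathematicians (Moscow, 1966)}, 217--231.
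\newblock (Mir, Moscow, 1968)

\bibitem{Pu85}
P.~Pudl\'ak.
\newblock On congruence lattices of lattices.
\newblock {\em Algebra Universalis}, 20 (1985) 96--114.

\bibitem{RTW07}
P.~R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and F.~Wehrung.
\newblock Distributive congruence lattices of congruence-permutable algebras.
\newblock {\em Journal of Algebra}, 311 (2007) 96--116.

\bibitem{Tu83}
V.~I. Tumanov.
\newblock Finite distributive lattices of quasivarieties.
\newblock {\em Algebra and Logic}, 22 (1983) 119--129.

\bibitem{We00}
F.~Wehrung.
\newblock Representation of algebraic distributive lattices with $\aleph_1$ compact elements as ideal lattices of regular rings.
\newblock {\em Publicacions Matem\`atiques}, 44 (2000) 419--435.

\bibitem{We07}
F.~Wehrung.
\newblock A solution to Dilworth's congruence lattice problem.
\newblock {\em Advances in Mathematics}, 216 (2007) 610--625.

\bibitem{We08}
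F.~Wehrung.
\newblock Poset representations of distributive semilattices.
\newblock {\em International Journal of Algebra and Computation}, 18 (2008) 321--356.

\end{thebibliography}

\end{document}
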